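# Holomorphic flows on products of ℂ\*-bundles: properness, cohomology, and the Sankaran–Thakur conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sankaran and Thakur constructed complex structures on products of two circle bundles by dividing a product of ℂ\*-bundles by a holomorphic flow. We give a necessary and sufficient condition for this construction to work, over arbitrary compact complex manifolds. Over Kähler manifolds we compute every group $H^q(S,\mathcal O_S)$ of the quotient $S$, with no positivity or semisimplicity hypothesis, and we express its whole Dolbeault cohomology on the base. We then determine the field of meromorphic functions of $S$. In particular we prove the conjecture of Sankaran and Thakur that this field is purely transcendental for every linear type structure over flag varieties. We compute its transcendence degree and extend the result to all smooth projective spherical varieties.

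## 1. Introduction

### Setting

For $i=1,2$, let $L_i\to X_i$ be a holomorphic principal $\mathbb C^*$-bundle over a compact connected complex manifold. We regard $L_i$ as the complement of the zero section in a line bundle. A hermitian metric defines a circle bundle $\Sigma_i\subset L_i$. Put
$$X=X_1\times X_2,\qquad L=L_1\times L_2,\qquad \Sigma=\Sigma_1\times\Sigma_2,\qquad n=\dim X .$$
The projection $\tau:L\to X$ is a principal bundle with group $\mathbb T=(\mathbb C^*)^2$. Let $K=(S^1)^2\subset\mathbb T$, and let $\overline L\supset L$ be the associated $\mathbb P^1\times\mathbb P^1$-bundle. The condition $c_1(L_i)\ne0$ always refers to real cohomology.

A *flow* is a vector field $\xi=\xi_1+\xi_2$ on $L$, where $\xi_i$ is a $\mathbb C^*$-invariant holomorphic vector field on $L_i$. It covers a vector field $v=v_1+v_2$ on $X$. Both are complete, and they generate actions $\Phi_z$ and $\phi_z$ of $\mathbb C$. If $\Phi$ is proper, we write $\pi:L\to S=L/\mathbb C$ for the quotient and $\mathcal M(S)$ for its field of meromorphic functions. The group $\mathbb T$ acts on $S$. The map $\tau$ does not descend to $S$ unless $v=0$.

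### Previous results

Extending work of Loeb and Nicolau on products of spheres [LN], Sankaran and Thakur [ST] proved the following.

1. **Existence** (Theorems 2.9 and 3.2). Under a weak hyperbolicity condition, $S$ is a complex manifold diffeomorphic to $\Sigma$ in two cases. In the *diagonal type*, the flow lies in a "standard" torus action. In the *linear type*, the $X_i=G_i/P_i$ are flag varieties, the $L_i$ are negative ample, and the generator $\lambda=\lambda_s+\lambda_u$ may have a nilpotent part. They left open whether the quotient is Hausdorff when $\lambda_u\neq0$ and the $L_i$ are only semi-negative.
2. **Cohomology** (Theorem 4.5). Suppose the duals of the $L_i$ are very ample, with Cohen–Macaulay cones. Then $H^q(S,\mathcal O)=0$ unless $q$ or $q-1$ lies in $\{0,\dim X_1,\dim X_2,n\}$. If the $X_i$ are also simply connected, then $\operatorname{Pic}^0(S)\cong\mathbb C^l$ for some $l\geq1$. For flag varieties $l=1$, with a restriction on $L_i$ when $X_i=\mathbb P^1$.
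3. **Meromorphic functions** (Theorem 4.8). The field $\mathcal M(S)$ is purely transcendental if each $P_i$ is maximal, each $L_i$ is the negative ample generator of $\operatorname{Pic}X_i$, and $\lambda_u=0$.

They conjectured [ST, Remark 4.13(iii)] that the last conclusion holds for all parabolic subgroups, all negative ample bundles and all linear type structures. To my knowledge this has remained open.

Other work treats related classes of manifolds.

- Holomorphic fibre bundles, which correspond to $v=0$, are studied in [Hö, PT].
- Dolbeault models are known for transversely Kähler central foliations [IK], maximal torus actions [KP], and products of Sasakian manifolds [Ma].
- Thiella [Th] computed the algebraic dimension of LVMB manifolds with $h^{1,0}=0$ and proved that their function fields are rational. See also [IO] for Hopf manifolds and [Se] for some non-abelian analogues of LVM manifolds.

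These results overlap with ours in special cases, such as Reeb flows and diagonal flows over toric varieties.

### New results

Put $\rho_i=\log\|\cdot\|^2$ on $L_i$. The function $u_i=\xi_i\rho_i$ is $\mathbb C^*$-invariant, so it is a smooth complex function on $X_i$. Define the *weight set*
$$W_i=\Big\{\int_{X_i}u_i\,d\mu\ :\ \mu\text{ is a probability measure on }X_i\text{ invariant under all }\phi_z\Big\}\subset\mathbb C .$$
It is nonempty, compact, convex and independent of the metric (Lemma 2.1). For flag varieties it is an explicit polygon, given in (2) below.

**Theorem A.** *For arbitrary $X_i$, $L_i$ and $\xi$, the following are equivalent.*

- (a) *The flow is proper.*
- (b) *Any $a_1\in W_1$ and $a_2\in W_2$ are linearly independent over $\mathbb R$.*
- (c) *For suitable metrics, the map $\mathbb C\times\Sigma\to L$, $(z,y)\mapsto\Phi_zy$, is a diffeomorphism.*

*In that case $S$ is a compact complex manifold diffeomorphic to $\Sigma$, and $\pi$ is a holomorphic principal $\mathbb C$-bundle.*

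For a proper flow, $\xi$ is a nowhere vanishing section of the Atiyah bundle $TL/\mathbb T$ on $X$. Let $Q=(TL/\mathbb T)/\mathcal O_X\xi$. This is a vector bundle of rank $n+1$ on $X$.

**Theorem B.** *Let $X_1,X_2$ be Kähler and let the flow be proper. Then for all $p,q$,*
$$H^q(S,\Omega^p_S)\cong H^q(X,\Lambda^pQ^*)\oplus H^{q-1}(X,\Lambda^pQ^*).$$
*In particular:*

1. $H^q(S,\mathcal O_S)\cong H^q(X,\mathcal O_X)\oplus H^{q-1}(X,\mathcal O_X)$ *for every $q$.*
2. *If $h^{p,q}(X)=0$ for $p\neq q$, as for flag varieties, then $h^{p,q}(S)=0$ for $|p-q|\ge2$.*
3. *If $b_1(X)=0$ and both $c_1(L_i)\ne0$, then $\operatorname{Pic}^0(S)\cong\mathbb C$ and $\operatorname{Pic}(S)\cong\mathbb C\oplus\operatorname{Pic}(X)/\langle L_1,L_2\rangle$.*

**Theorem C.** *Let the flow be proper, and suppose that at least one $c_1(L_i)$ is nonzero.*

1. *If $X$ is Kähler and $v$ has a zero, then $\mathcal M(S)=\{f\in\mathcal M(\overline L):\xi f=0\}$.*
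2. *Suppose moreover that $X$ is projective. Then the Zariski closure $H$ of the flow in $\operatorname{Aut}^0(\overline L)$ is isomorphic to $(\mathbb C^*)^r\times\mathbb C^\varepsilon$ with $\varepsilon\in\{0,1\}$, and*
$$\mathcal M(S)=\mathbb C(L)^H,\qquad \operatorname{trdeg}_{\mathbb C}\mathcal M(S)=n+2-r-\varepsilon .$$
3. *Suppose each $X_i$ is projective and has a dense orbit under some connected solvable linear algebraic group. Then $v$ has a zero, and $\mathcal M(S)$ is purely transcendental over $\mathbb C$.*

Part 3 applies to all smooth projective spherical varieties, including flag varieties and toric varieties.

In the linear type construction of [ST], $L_i$ is the punctured cone over $G_i/P_i$ in an irreducible representation $V(\omega_i)$. The flow is $\exp(z\lambda)$ acting on $V=V(\omega_1)\oplus V(\omega_2)$.

**Corollary D (the Sankaran–Thakur conjecture).** *For every linear type structure over flag varieties with $n>0$,*
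$$\mathcal M(S)\cong\mathbb C(t_1,\dots,t_a),\qquad a=\dim X_1+\dim X_2+2-r-\varepsilon .$$
*Here $r$ is the dimension of the $\mathbb Q$-span of the eigenvalues of $\lambda$ on $V$. We have $\varepsilon=0$ if $\lambda$ is diagonalizable on $V$, and $\varepsilon=1$ otherwise.*

As in [ST], our flows commute with $\mathbb T$. The nonlinear resonant flows of [LN] are not considered.

### Standard facts used

We use the following facts about a connected projective manifold $Z$ (see [Br, Li]). The group $\operatorname{Aut}^0(Z)$ is algebraic and acts algebraically. It is linear if $H^1(Z,\mathcal O)=0$. The stabilizer of a point is always linear. Every connected linear algebraic subgroup acts linearly in a suitable projective embedding.

## 2. Properness

For $y\in L_i$ over $x\in X_i$, integration along a segment gives
$$\rho_i(\Phi_zy)-\rho_i(y)=2\operatorname{Re}\Big(z\int_0^1u_i(\phi_{tz}x)\,dt\Big).\tag{1}$$
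The next lemma is an averaging argument in the style of Schwartzman's asymptotic cycles [Sc].

**Lemma 2.1.** *The set $W_i$ is nonempty, compact, convex and independent of the metric. Every neighbourhood of $W_i$ contains $u_i(X_i)$ for some metric.*

*Proof.* The invariant probability measures form a weakly compact convex set. Changing the metric adds to $u_i$ a function $v_ih$ with $h\in C^\infty(X_i)$. For invariant $\mu$, the integral $\int h\circ\phi_z\,d\mu$ is constant in $z$. Differentiating gives $\int v_ih\,d\mu=0$.

Let $\rho_i^R$ be the mean of $\rho_i\circ\Phi_z$ over the disc $|z|\le R$. It defines another hermitian metric. The corresponding function is $u_i^R(x)=\int u_i\,d\mu_{R,x}$, where $\mu_{R,x}$ is the image of normalized area measure on the disc under $z\mapsto\phi_zx$.

Translating the disc by a fixed amount changes a proportion $O(1/R)$ of its area. Hence, whenever $R_m\to\infty$ and $x_m\in X_i$, every weak limit point of $\mu_{R_m,x_m}$ is invariant. Such limit points exist by compactness. Therefore $W_i\neq\emptyset$, and $\sup_x\operatorname{dist}(u_i^R(x),W_i)\to0$ as $R\to\infty$. ∎

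**Proof of Theorem A.**

(a)⇒(b). Suppose that the numbers $a_i=\int u_i\,d\mu_i\in W_i$ are dependent over $\mathbb R$. Choose $z_0\neq0$ with $\operatorname{Re}(z_0a_1)=\operatorname{Re}(z_0a_2)=0$, and let $z\in\mathbb Rz_0$.

The function of $x$ in (1) is real and continuous, and its $\mu_i$-integral is $2\operatorname{Re}(za_i)=0$. Since $X_i$ is connected, it vanishes at some $x_i\in X_i$. A point $y\in\Sigma$ over $(x_1,x_2)$ then satisfies $\Phi_zy\in\Sigma$. Thus $\Phi_z\Sigma\cap\Sigma\neq\emptyset$ for an unbounded set of $z$. As $\Sigma$ is compact, the flow is not proper.

(b)⇒(c). Choose compact convex neighbourhoods $C_i$ of $W_i$ so small that every pair in $C_1\times C_2$ is still independent over $\mathbb R$. By Lemma 2.1, choose metrics with $u_i(X_i)\subset C_i$. For $y\in L$ define
$$F_y:\mathbb C\to\mathbb R^2,\qquad F_y(z)=(\rho_1,\rho_2)(\Phi_zy).$$
By (1) and convexity,
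$$F_y(z)-F_y(z')=2\big(\operatorname{Re}((z-z')a_1),\ \operatorname{Re}((z-z')a_2)\big)$$
for some $a_i\in C_i$. By compactness there is $c>0$ such that $|F_y(z)-F_y(z')|\ge c|z-z'|$ for all $z,z'$.

So $F_y$ is an injective local diffeomorphism with closed image, and hence a diffeomorphism. Since $\Sigma=\{\rho_1=\rho_2=0\}$, each orbit meets $\Sigma$ at exactly one value of $z$, and it does so transversally. This proves (c).

(c)⇒(a). In the coordinates given by (c), the action is translation of the first factor. It is therefore free and proper. The last assertion follows from the quotient theorem for free proper holomorphic actions. ∎

For a proper flow we fix, from now on, sets $C_i$ and metrics as in this proof. Note that $\pi$ is a homotopy equivalence and that $\pi|_\Sigma:\Sigma\to S$ is a $K$-equivariant diffeomorphism.

### Computing the weight sets

Over a zero $x$ of $v_i$ we have $\xi_i=u_i(x)\,w\partial_w$, where $w$ is a fibre coordinate. Call $u_i(x)$ the *weight* at $x$. It is holomorphic on the compact zero set of $v_i$, so it takes finitely many values there.

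**Proposition 2.2.** *If $X_i$ is projective and $v_i$ has a zero, then $W_i$ is the convex hull of the weights at the zeros of $v_i$.*

*Proof.* Dirac measures at the zeros give one inclusion.

The flow on $X_i$ fixes a point, so in some projective embedding it is induced by matrices $e^{zN}$. Choose $z_0$ such that the numbers $\operatorname{Re}(z_0\alpha)$ are distinct for distinct eigenvalues $\alpha$ of $N$. The Jordan form shows that, for every $x\in X_i$, the limit $x_\infty=\lim_{t\to+\infty}\phi_{tz_0}x$ exists and is an eigenline. So $x_\infty$ is a zero of $v_i$. For invariant $\mu$, dominated convergence gives $\int u_i\,d\mu=\int u_i(x_\infty)\,d\mu(x)$. This proves the other inclusion. ∎

For example, let $X_i=G/P$, and let $L_i$ be the homogeneous bundle on whose base fibre $P$ acts by an arbitrary character $\chi$. Let $\xi_i$ be the sum of $c\,w\partial_w$ and the field induced by an element of $\operatorname{Lie}G$ with Jordan decomposition $h+\nu$. After conjugation, $h\in\operatorname{Lie}T$ for a maximal torus $T\subset P$.

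The zeros of $v_i$ are the common zeros of $h$ and $\nu$, and $\nu$ has weight zero at each of them. By Borel's fixed point theorem, every component of the zero set of $h$ contains a zero of $\nu$ and a $T$-fixed point. Hence
$$W_i=c+\operatorname{conv}\{(s\chi)(h): s\text{ in the Weyl group}\}.\tag{2}$$

This set does not depend on $\nu$, and it is unchanged when $P$ is replaced by a smaller parabolic subgroup. So the semi-negative quotients $L'/\mathbb C_\lambda$ discussed after [ST, Theorem 3.2] are Hausdorff compact complex manifolds, also when $\lambda_u\ne0$.

## 3. Cohomology

In this section $X$ is Kähler and the flow is proper. We use three sheaves on $X$.

- For $k\in\mathbb Z^2$, the line bundle $E_k$ is the sheaf of holomorphic functions $f$ on sets $\tau^{-1}(U)$ with $f(ty)=t^kf(y)$ for $t\in\mathbb T$.
- $\mathcal A^p$ is the sheaf of $\mathbb T$-invariant holomorphic $p$-forms on $L$.
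- $\mathcal F^p=\Lambda^pQ^*$ is the kernel of the contraction $\iota_\xi$ on $\mathcal A^p$.

Since $\xi$ has no zeros, $\tau^*\mathcal F^p=\pi^*\Omega^p_S$, and there are exact sequences
$$0\to\mathcal F^p\to\mathcal A^p\xrightarrow{\ \iota_\xi\ }\mathcal F^{p-1}\to0,\qquad \mathcal F^{-1}=0.\tag{3}$$
The sheaf $\mathcal A^p$ has a natural filtration with graded pieces
$$\Omega_X^j\otimes\Lambda^{p-j}(\operatorname{Lie}\mathbb T)^*,\qquad p-2\le j\le p.\tag{4}$$

Let $D$ be the Lie derivative along the $(1,0)$-field $\xi$. It acts $\mathbb C$-linearly on all these sheaves, and hence on their cohomology. It is compatible with (3) and with the filtration, and it acts trivially on the second factor in (4).

The finite-dimensional $K$-module $H^q(S,\Omega_S^p)$ is the direct sum of its weight spaces $H^q(S,\Omega^p_S)_k$. The next lemma splits the exact sequence used in [LN, ST] into weights.

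**Lemma 3.1.** *The space $H^q(X,\mathcal F^p\otimes E_k)$ is a direct summand of $H^q(L,\pi^*\Omega_S^p)$, and there is a long exact sequence*
$$\cdots\to H^q(S,\Omega_S^p)_k\xrightarrow{\pi^*}H^q(X,\mathcal F^p\otimes E_k)\xrightarrow{D}H^q(X,\mathcal F^p\otimes E_k)\to H^{q+1}(S,\Omega_S^p)_k\to\cdots$$

*Proof.* Let $\mathcal C^\bullet$ be the Dolbeault complex of $\pi^*\Omega^p_S$ on $L$. Over a small polydisc $U\subset S$ we have $\pi^{-1}U=U\times\mathbb C$ and $D=\partial/\partial z$. Since $U\times\mathbb C$ is Stein, $\mathcal C^\bullet(U\times\mathbb C)$ has cohomology only in degree zero. On that cohomology $D$ is surjective, with kernel $\Omega_S^p(U)$.

Thus the shifted mapping cone of $D$ on $\pi_*\mathcal C^\bullet$ is a fine resolution of $\Omega_S^p$. The map $\alpha\mapsto(\pi^*\alpha,0)$ is therefore a quasi-isomorphism from the Dolbeault complex of $\Omega^p_S$ to the shifted cone of $D$ on $\mathcal C^\bullet(L)$. It commutes with the projector $\Pi_k=\int_Kt^{-k}\,t^*\,dt$. So it remains a quasi-isomorphism on the images of $\Pi_k$.

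It remains to compute the cohomology of $\Pi_k\mathcal C^\bullet(L)$. The assignment $U\mapsto\Pi_k\mathcal C^\bullet(\tau^{-1}U)$ is a complex of fine sheaves on $X$. It is exact in positive degrees, because $\tau^{-1}U$ is Stein for small polydiscs $U$ and $\Pi_k$ is a projector. Its kernel in degree zero is $\mathcal F^p\otimes E_k$. Hence its global sections compute $H^q(X,\mathcal F^p\otimes E_k)$. ∎

The key step is the following. It rests on the fact that graphs of automorphisms in $\operatorname{Aut}^0$ of a compact Kähler manifold have constant volume, as in [Li]. For torus actions, related vanishing results appear in [Te].

**Lemma 3.2.** *If $k\neq0$, then $D$ is invertible on $H^q(X,\mathcal F^p\otimes E_k)$ for all $p,q$.*

*Proof.* By (3), (4), the five lemma and induction on $p$, it suffices to prove that $D$ is invertible on each $H^q(X,\Omega_X^j\otimes E_k)$.

The flow acts on $E_k$-valued forms on $X$. On these forms, the Lie derivative along $\bar\xi$ equals $\bar\partial\iota_{\bar v}+\iota_{\bar v}\bar\partial$, which is zero on Dolbeault cohomology. Hence $\Phi_z^*=e^{zD}$ on $H^q(X,\Omega_X^j\otimes E_k)$.

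The compact convex set $k_1C_1+k_2C_2$ does not contain $0$. So there are $z_0\in\mathbb C$ and $\delta>0$ with $\operatorname{Re}(z_0a)\le-\delta$ for all $a$ in this set. Give $E_k$ the metric $\|f\|^2=|f|^2e^{-k_1\rho_1-k_2\rho_2}$. For $z=tz_0$ with $t\ge0$, formula (1) gives
$$\|f\circ\Phi_z\|(x)\le e^{-\delta t}\,\|f\|(\phi_zx).\tag{5}$$

Let $\alpha$ be a $\bar\partial$-closed $(j,q)$-form with values in $E_k$. Let $\beta$ be a $\bar\partial$-closed $(n-j,n-q)$-form with values in $E_k^*$. Fix a Kähler form $\omega$, and put $\omega_z=\omega+\phi_z^*\omega$. Enlarging a metric decreases the pointwise norms of forms. With (5) this gives
$$|\Phi_z^*\alpha|_{\omega_z}\le|\Phi_z^*\alpha|_{\phi_z^*\omega}\le e^{-\delta t}\sup|\alpha|_\omega,\qquad |\beta|_{\omega_z}\le\sup|\beta|_\omega .$$
Since $\phi_z$ is isotopic to the identity, $[\omega_z]=2[\omega]$. So, for a constant $c$ independent of $t$,
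$$\Big|\int_X\Phi_z^*\alpha\wedge\beta\Big|\le c\,e^{-\delta t}\int_X\omega_z^n=c\,e^{-\delta t}\,2^n\int_X\omega^n .$$
By Serre duality, $e^{tz_0D}\to0$ as $t\to+\infty$ on the finite-dimensional space $H^q(X,\Omega_X^j\otimes E_k)$. Hence $D$ has no kernel there. ∎

**Lemma 3.3.** *$D=0$ on $H^q(X,\mathcal F^p)$ for all $p,q$.*

*Proof.* By Cartan's formula, $D$ on $\mathcal F^p$ is the composite
$$\mathcal F^p\hookrightarrow\mathcal A^p\xrightarrow{\ \partial\ }\mathcal A^{p+1}\xrightarrow{\ \iota_\xi\ }\mathcal F^p .$$
It suffices to show that $\partial$ induces zero on $H^q(X,\mathcal A^p)$. We argue as in [DGMS].

Let $\mathcal E$ be the algebra of smooth complex forms on $X$, and put $\theta_i=\partial\rho_i$. The Dolbeault complex of $\bigoplus_p\mathcal A^p$ is the algebra $\mathcal E\otimes\Lambda(\theta_1,\theta_2)$ of forms on $L$. Here $\partial\theta_i=0$, and $\bar\partial\theta_i$ is a closed $(1,1)$-form on $X$.

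Let $\mathcal Z=\ker\partial\subset\mathcal E$. Then $\mathcal Z\otimes\Lambda(\theta_1,\theta_2)$ is a $\bar\partial$-subcomplex. By the $\partial\bar\partial$-lemma, $(\mathcal Z,\bar\partial)\to(\mathcal E,\bar\partial)$ is a quasi-isomorphism. Filtering by degree in $\theta_1,\theta_2$ shows that
$$\mathcal Z\otimes\Lambda(\theta_1,\theta_2)\to\mathcal E\otimes\Lambda(\theta_1,\theta_2)$$
is also a quasi-isomorphism. So every class in $H^q(X,\mathcal A^p)$ has a $\partial$-closed representative. ∎

**Proof of Theorem B.** By Lemmas 3.1 and 3.2, only the weight $k=0$ occurs in $H^q(S,\Omega_S^p)$. Lemma 3.3 then gives exact sequences
$$0\to H^{q-1}(X,\mathcal F^p)\to H^q(S,\Omega_S^p)\to H^q(X,\mathcal F^p)\to0.\tag{6}$$
This proves the main formula. Part 1 is the case $p=0$.

*Part 2.* By (4), $H^q(X,\mathcal A^p)=0$ unless $p-2\le q\le p$.

If $q>p$, then (3) shows that $H^{q-1}(\mathcal F^{p-1})\to H^q(\mathcal F^p)$ is onto. So $H^q(\mathcal F^p)=0$, by ascending induction on $p$.

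If $q<p-1$, then $H^q(\mathcal F^p)\to H^{q+1}(\mathcal F^{p+1})$ is injective. So $H^q(\mathcal F^p)=0$, by descending induction on $p$. Now apply (6).

*Part 3.* The Gysin sequences and the Künneth formula give
$$H^1(L,\mathbb Z)=0,\qquad H^2(L,\mathbb Z)=H^2(X,\mathbb Z)/\langle c_1(L_1),c_1(L_2)\rangle .$$
The same holds for $S$, since $\pi$ is a homotopy equivalence. As $H^1(X,\mathcal O)=0$, part 1 gives $\operatorname{Pic}^0(S)=H^1(S,\mathcal O)\cong\mathbb C$.

By Lemma 3.1 and (6), both $H^2(X,\mathcal O)$ and $H^2(S,\mathcal O)$ inject into $H^2(L,\mathcal O)$. So a class in $H^2(X,\mathbb Z)$ vanishes in $H^2(X,\mathcal O)$ exactly when the corresponding class on $S$ vanishes in $H^2(S,\mathcal O)$. The exponential sequences now give
$$0\to\mathbb C\to\operatorname{Pic}(S)\to\operatorname{Pic}(X)/\langle L_1,L_2\rangle\to0 .$$
This sequence splits because $\mathbb C$ is divisible. ∎

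## 4. Meromorphic functions

**Proof of Theorem C(1).** A meromorphic function on $\overline L$ killed by $\xi$ descends to $S$, because $\pi$ is a principal $\mathbb C$-bundle. Conversely, let $f\in\mathcal M(S)$. We must extend $\pi^*f$ meromorphically to $\overline L$.

Write $f=s_1/s_0$, where $s_0,s_1$ are holomorphic sections of the line bundle $M$ of the polar divisor of $f$. Choose a hermitian metric on $M$. Let $\Theta$ be its curvature form, normalized so that $\Theta=i\partial\bar\partial\psi$ when a holomorphic frame has squared norm $e^{-\psi}$.

Fix one of the two factors $\mathbb C^*\subset\mathbb T$. Let $e$ be the real vector field on $S$ generating the action of its unit circle. Let $\Theta'$ be the average of $\Theta$ over this circle, and put $\eta=\iota_e\Theta'$. By Cartan's formula, $\eta$ is closed.

*Step 1. There is a smooth real function $m$ on $S$ such that $\pi^*\eta$ and $d(m\circ\pi)$ agree on every fibre of $\tau$.*

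Identify $S$ with $\Sigma$, and regard $K$ as a fibre of $\Sigma\to X$. Since some $c_1(L_i)\neq0$, one circle factor of $K$ is zero in $H_1(\Sigma_i,\mathbb R)$. Hence $[K]=0$ in $H_2(S,\mathbb R)$.

It follows that $\Theta'|_K=d\beta$ for some $\beta$, which we may average over our circle. Then $\eta|_K=-d(\iota_e\beta)$ is exact. The sequence $H^1(X,\mathbb R)\to H^1(\Sigma,\mathbb R)\to H^1(K,\mathbb R)$ is exact. So $\pi^*[\eta]=\tau^*[\alpha]$ for a closed real $1$-form $\alpha$ on $X$.

As $X$ is Kähler, we may take $\alpha=\operatorname{Re}\sigma$ with $\sigma$ a closed holomorphic $1$-form. The holomorphic function $\sigma(v)$ is constant, and it is zero because $v$ has a zero. Therefore $\tau^*\alpha=\pi^*\alpha_S$ for a closed form $\alpha_S$ on $S$. Since $\pi$ is a homotopy equivalence, $\eta-\alpha_S=dm$ for some $m$. Finally, $\tau^*\alpha$ vanishes on the fibres of $\tau$.

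*Step 2. Let $y\in L$ and define $\gamma:\mathbb C^*\to S$ by $\gamma(w)=\pi(wy)$. If $\gamma^*s_0\not\equiv0$, then $\gamma^*s_1/\gamma^*s_0$ is a rational function of $w$.*

Trivialize $\gamma^*M$ by a holomorphic frame of squared norm $e^{-\psi}$. The sections $\gamma^*s_0,\gamma^*s_1$ become holomorphic functions $g_0,g_1$. Write $w=e^{t+i\vartheta}$, and let $\langle\,\cdot\,\rangle(t)$ denote the mean over $\vartheta$. Then $\gamma^*\Theta'=\frac12\langle\psi\rangle''\,dt\wedge d\vartheta$. By Step 1,
$$-\tfrac12\langle\psi\rangle''\,dt=\gamma^*\eta=d(m\circ\gamma).$$
Since $S$ is compact, $m$ is bounded. Hence $\langle\psi\rangle'$ is bounded.

The function $h=\log(|g_0|^2+|g_1|^2)$ is subharmonic. It satisfies $h\le\psi+\text{const}$, because $s_0$ and $s_1$ have bounded norm on $S$. Thus $\langle h\rangle$ is a convex function on $\mathbb R$, bounded above by a constant times $1+|t|$. Its slopes are therefore bounded. Equivalently, $i\partial\bar\partial h$ has finite mass on $\mathbb C^*$.

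Away from the common zeros of $g_0$ and $g_1$, the form $i\partial\bar\partial h$ is the pullback of the Fubini–Study form by $g_1/g_0$. So this map has finite area, counted with multiplicity. By Picard's great theorem, an essential singularity at $0$ or $\infty$ would force infinite area. Hence $g_1/g_0$ is rational.

*Step 3. Extension.* This is a version of the classical argument of Hurwitz on separately rational functions.

Let $U\times\mathbb C^*$ be a trivialization of $L\to L/\mathbb C^*$ over a polydisc $U$. This set is Stein and has $H^2(\,\cdot\,,\mathbb Z)=0$, so $\pi^*M$ is trivial on it. Then $s_0,s_1$ become holomorphic functions $G_0,G_1$, with $G_0\not\equiv0$.

Let $\Delta_d(y,w)$ be the Wronskian with respect to $w$ of the $2d+2$ functions
$$w^lG_0,\quad w^lG_1\qquad(0\le l\le d).$$
For each $y\in U$ there is a $d$ with $\Delta_d(y,\cdot)\equiv0$. This follows from Step 2 if $G_0(y,\cdot)\not\equiv0$, and it is trivial otherwise. By Baire's theorem and the identity theorem, some $\Delta_d$ vanishes identically.

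The constants of the differential field $(\mathcal M(U\times\mathbb C^*),\partial_w)$ form the field $\mathcal M(U)$. The Wronskian criterion gives $P_0G_0+P_1G_1=0$ with $P_0,P_1\in\mathcal M(U)[w]$ not both zero. Since $G_0\not\equiv0$, we have $P_1\ne0$. So $\pi^*f=-P_0/P_1$ extends meromorphically to $U\times\mathbb P^1$.

Apply this to both factors of $\mathbb T$. Then $\pi^*f$ extends to the complement in $\overline L$ of the four sections given by $\{0,\infty\}\times\{0,\infty\}$. These have codimension two, so Levi's extension theorem finishes the proof. ∎

**Proof of Theorem C(2).** The manifold $\overline L$ is projective, so $\mathcal M(\overline L)=\mathbb C(L)$. The stabilizer of a rational function is Zariski closed. Part 1 therefore gives $\mathcal M(S)=\mathbb C(L)^H$.

The group $H$ is connected and commutative. It is linear, because it fixes the point $(0,0)$ in the fibre of $\overline L$ over a zero of $v$. So $H=H_s\times H_u$, with $H_s$ a torus and $H_u$ a vector group. The image of the flow in $H_u$ is a Zariski dense linear subspace of dimension at most one. Hence $\dim H_u\le1$.

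By the Jordan decomposition, the stabilizer in $H$ of a point is the product of its stabilizers in $H_s$ and $H_u$. A faithful torus action on an irreducible variety is generically free. The group $H_u$ acts freely off its fixed locus, since it has no proper nontrivial algebraic subgroup. So $H$ acts generically freely. Rosenlicht's theorem on rational invariants gives
$$\operatorname{trdeg}\mathbb C(L)^H=\dim L-\dim H=n+2-r-\varepsilon .\qquad∎$$

## 5. Rationality

We use the following result of Miyata [Mi]; see also [Po1, Lemma 8 and Theorem 10].

**Miyata's lemma.** *Let $F$ be a field, and let a group $H$ act on the polynomial ring $F[x]$ by ring automorphisms preserving $F$. Then $F(x)^H=F^H(g)$ for some $g\in F[x]^H$.*

Such a $g$ either lies in $F$ or is transcendental over $F$. So $F(x)^H$ is a purely transcendental extension of $F^H$, possibly trivial.

The next lemma belongs to the theory of triangular groups (compare [Po1, Po2]). We include a proof.

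**Lemma 5.1.** *Let $O$ be a homogeneous space of a connected solvable linear algebraic group $B$. For every subgroup $H\subset B$, the field $\mathbb C(O)^H$ is purely transcendental over $\mathbb C$.*

*Proof.* It suffices to find algebraically independent generators $x_1,\dots,x_d$ of $\mathbb C(O)$ and characters $\chi_j$ of $B$ such that
$$bx_j-\chi_j(b)x_j\in\mathbb C(x_1,\dots,x_{j-1})\qquad\text{for all }b\in B .$$
Miyata's lemma then applies to each $x_j$ in turn.

Write $O=B/C$, and let $B_u$ be the unipotent radical of $B$. The field $F_0=\mathbb C(O)^{B_u}$ is the function field of the torus $B/B_uC$. Take a basis of the characters of this torus as the first generators.

Suppose we have reached a $B$-stable field $F$ with $F_0\subset F\subsetneq\mathbb C(O)$. Homogeneous spaces of connected solvable linear groups are affine. Hence $\mathbb C[O]/(\mathbb C[O]\cap F)$ is a nonzero rational $B$-module. The Lie–Kolchin theorem gives $x\in\mathbb C[O]\setminus F$ and a character $\chi$ with $bx-\chi(b)x\in F$ for all $b\in B$.

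Suppose $x$ were algebraic over $F$, of degree $l$. Since $\chi$ is trivial on $B_u$, the element $x-\frac1l\operatorname{Tr}_{F(x)/F}(x)$ would be $B_u$-invariant. It would lie in $F_0$, which forces $x\in F$, a contradiction. So $x$ is transcendental over $F$, and we take it as the next generator. The process stops after at most $\dim O$ steps. ∎

**Proof of Theorem C(3).** The variety $X$ is unirational, so $H^1(X,\mathcal O)=0$ and $H^1(\overline L,\mathcal O)=0$. Thus $\operatorname{Aut}^0(X)$ and $\operatorname{Aut}^0(\overline L)$ are linear. Borel's fixed point theorem, applied to the Zariski closure of the flow on $X$, shows that $v$ has a zero. So part 2 applies.

Let $\mathcal G$ be the identity component of the centralizer of $\mathbb T$ in $\operatorname{Aut}^0(\overline L)$. It contains $H$. It preserves $L$, which is the union of the two-dimensional $\mathbb T$-orbits.

The homomorphism $\mathcal G\to\operatorname{Aut}^0(X)$ has kernel $\mathbb T$, because holomorphic maps $X\to\mathbb T$ are constant. It is also surjective. Indeed, since $H^1(X,\mathcal O)=0$, the Atiyah sequence
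$$0\to\mathcal O_X^2\to TL/\mathbb T\to TX\to0$$
shows that every holomorphic vector field on $X$ lifts to a $\mathbb T$-invariant field on $L$. Such a field extends to $\overline L$.

By hypothesis, some connected solvable algebraic subgroup of $\operatorname{Aut}^0(X)$ has a dense orbit in $X$. Its preimage in $\mathcal G$ is connected and solvable, and has a dense orbit in $L$. Borel subgroups are conjugate, so every Borel subgroup of $\mathcal G$ has a dense orbit in $L$.

The connected commutative group $H$ lies in some Borel subgroup $B$ of $\mathcal G$. Let $O\subset L$ be the dense $B$-orbit. Then $\mathcal M(S)=\mathbb C(O)^H$, which is purely transcendental by Lemma 5.1. ∎

**Proof of Corollary D.** A linear type flow is proper by [ST, Theorem 3.2]. Flag varieties have a dense Borel orbit. Some $c_1(L_i)$ is nonzero, because the bundles are negative ample and $n>0$. So all parts of Theorem C apply.

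The set $L$ spans $V$. Hence the Zariski closure of $\exp(\mathbb C\lambda)$ in $GL(V)$ acts faithfully on $L$, and it is identified with $H$. The character group of its torus part is isomorphic to the subgroup of $\mathbb C$ generated by the eigenvalues of $\lambda$. Its unipotent part is nontrivial exactly when $\lambda$ is not diagonalizable on $V$. This gives the stated values of $r$ and $\varepsilon$. ∎

## 6. The hypotheses of Theorem C

**The Chern class hypothesis cannot be omitted.** If both $X_i$ are points, then $S$ is an elliptic curve. On the other hand $H=\mathbb T$, so $\mathbb C(L)^H=\mathbb C$.

**The zero of $v$ cannot be omitted.** Let $X_1=\mathbb C/\mathbb Z[i]$ with coordinate $x$. Let $L_1=X_1\times\mathbb C^*$ and $\xi_1=\partial_x+2\pi i\,w\partial_w$. Let $L_2=\mathbb C^2\setminus0\to\mathbb P^1$, with $\xi_2$ the Euler field. Then $W_1=\{2\pi i\}$ and $W_2=\{1\}$, so the flow is proper. The function $\wp\big(x-\frac{\log w}{2\pi i}\big)$ descends to $S$, but it does not extend to $\overline L$.

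**Rationality of the $X_i$ does not suffice in part 3.** By [BCSS] there is a nonrational smooth projective threefold $Z$ such that $Z\times\mathbb P^3$ is rational. Take
$$L_1=Z\times(\mathbb C^4\setminus0)\to Z\times\mathbb P^3,\qquad L_2=\mathbb C^2\setminus0\to\mathbb P^1 .$$
Let the flow be diagonal on $\mathbb C^4\times\mathbb C^2$, with six eigenvalues independent over $\mathbb Q$. Choose the first four close to $1$ and the last two close to $i$. The flow is proper by Theorem A and Proposition 2.2, and $H=(\mathbb C^*)^6$. By Theorem C(2), $\mathcal M(S)=\mathbb C(Z)$. This field is not purely transcendental, although both bases are rational.
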